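\documentclass[preprint,pra,10pt,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}
\begin{document}
\title{Cluster states with sublinear loss and $W$ states with minimal loss in cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the preparation of cluster states and $W$ states of $N$ three-level qubits in a cavity of cooperativity $C$, including both cavity decay and spontaneous emission. Without auxiliary qubits or measurements, we prepare cluster states with error $O(N/\sqrt{C\log N})$, below the $N/\sqrt C$ of link-by-link schemes. We prove that no scheme of polynomial duration lowers the photon loss below order $N/(\sqrt C\log N)$. We prepare $W$ states with unit fidelity and failure probability $\simeq\sqrt{(1-1/N)/C}$. For even $N$ we prove that this scheme is optimal among all pulse sequences, up to a shift of $C$ by $1/4N$.
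\end{abstract}
\maketitle

A cavity can entangle many static qubits, such as atoms or superconducting quantum interference devices (SQUIDs), that do not interact directly. It does so only by populating the cavity mode and the excited levels, which decay at rates $\kappa$ and $\gamma$. Either loss can be suppressed at the expense of the other, so the relevant parameter is the cooperativity $C=g^2/\kappa\gamma$, with $g$ the coupling strength. Deterministic two-qubit operations are expected to have errors of order $1/\sqrt C$ \cite{SM}. Much less is known about the smallest loss needed for a given state of many qubits.

We consider this question for two states. The linear cluster state \cite{BR} results from controlled-phase gates on the $N-1$ links of a chain in $\ket{+}^{\otimes N}$. The $W$ state \cite{DVC} is the symmetric state with one qubit in $\ket1$ and the others in $\ket0$. Zhang, Gao and Feng \cite{ZGF} proposed schemes for both with SQUIDs, and calculated the fidelity $F$ and the success probability $P$ under cavity decay. Their cluster scheme, like other sequential ones \cite{Dong}, pays a fixed loss for every link. Recent cavity-mediated gates likewise have errors of order $N/\sqrt C$ \cite{Jandura}. For $W$ states, amplitude amplification \cite{Nagib} and polariton blockade \cite{Sriv} have been analyzed with both losses, the latter giving the error $5.73\sqrt{(1-1/N)/C}$. The rigorous limits closest to ours concern the transfer or emission of a single excitation \cite{GI,Goto}.

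Our results go beyond these in three respects. First, the loss for a cluster state need not grow linearly with $N$ [Eq.~(\ref{cluster})]. Second, we obtain an exactly solvable $W$ scheme with $F=1$ and a smaller loss than the schemes of Refs.~\cite{ZGF,Sriv} [Eq.~(\ref{Wach})]. Third, we bound the success probability for arbitrary pulses and any number of excitations [Eqs.~(\ref{clusterbound}) and (\ref{Wbound})]. The bounds show that the cluster scheme is within a factor $O(\sqrt{\log N})$ of the best polynomial-time scheme, and that for even $N$ the $W$ scheme has the optimal numerical constant.

Each qubit has stable levels $\ket0$, $\ket1$ and an excited level $\ket2$. With $\sigma_j=\ket0_j\bra2$ and $\hbar=1$, the evolution without quantum jumps is generated by
\begin{equation}
H=\sum_j\big[g_j(a^\dagger\sigma_j+a\sigma_j^\dagger)+h_j\big]+\Delta a^\dagger a+\varepsilon a^\dagger+\varepsilon^*a-\frac i2\Gamma,\qquad
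\Gamma=\kappa a^\dagger a+\gamma\sum_j\sigma_j^\dagger\sigma_j .
\label{H}
\end{equation}
A scheme is any choice of bounded, piecewise continuous controls for a time $T$. These are the couplings $0\le g_j(t)\le g$, arbitrary Hermitian operators $h_j(t)$ on the three levels of qubit $j$, the cavity detuning $\Delta(t)$ and the cavity drive $\varepsilon(t)$. The qubits start in a product state and the cavity in vacuum. As in Ref.~\cite{ZGF}, $P=\|\psi(T)\|^2$, and $F$ is the fidelity of the normalized state of the target qubits. The loss is $L=1-P=\int\bra\psi\Gamma\ket\psi dt$. In asymptotic statements $\kappa/\gamma$ is fixed and time is measured in units of $1/g$.

For the cluster state it is enough to design a lossless trajectory $\psi_0$ that ends in the target, and to evaluate its exposure $L_0=\int\bra{\psi_0}\Gamma\ket{\psi_0}dt$. Under the same controls $\frac{d}{dt}\langle\psi_0|\psi\rangle=-\frac12\bra{\psi_0}\Gamma\ket\psi$, so the Cauchy--Schwarz inequality gives, at time $T$,
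$1-\frac12\sqrt{L_0L}\le|\langle\psi_0|\psi\rangle|\le\sqrt{1-L}\le1-\frac12L$.
Hence $L\le L_0$, and
\begin{equation}
PF\ge1-L_0 .\label{exposure}
\end{equation}
The fidelity without any postselection is at least $PF$.

We use two kinds of weak, smooth pulses $\Omega(t)$ on the transition $\ket1\leftrightarrow\ket2$. Both satisfy $\int\Omega^2dt=\pi\delta$, where $\delta$ is a detuning. In each case the dynamics splits into blocks in which a ground state $\ket b$ of zero energy is coupled by $\Omega$ to one state $\ket e$ of an invertible excited block $H_e$. To leading order in $\Omega$, the system follows the dressed state $\ket b-\Omega H_e^{-1}\ket e$, whose energy is $-\Omega^2\bra eH_e^{-1}\ket e$.

The first kind is a parity pulse. One control qubit is driven resonantly, and $w$ undriven qubits have their level $\ket2$ detuned by $\delta$. These $w+1$ qubits have $g_j=g$, the others are decoupled, and $\Delta=wg^2/2\delta$. If the control is in $\ket0$, nothing happens and nothing is lost. Suppose it is in $\ket1$, and $m$ of the $w$ qubits are in $\ket0$. The excitation can then be on the control ($\ket e$), in the cavity ($\ket c$), or shared by those $m$ qubits ($\ket E$). In this basis,
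\begin{equation}
H_e=\begin{pmatrix}0&g&0\\ g&\Delta&g\sqrt m\\ 0&g\sqrt m&\delta\end{pmatrix},\qquad
-H_e^{-1}\ket e=\frac{w/2-m}{\delta}\ket e-\frac1g\ket c+\frac{\sqrt m}{\delta}\ket E .
\end{equation}
The energy $\Omega^2(w/2-m)/\delta$ is linear in $m$ for any $\delta$, and the accumulated phase is $i^w(-1)^{w-m}$. After $i^w$ is removed by a phase shift on the control, the pulse has applied a controlled-phase gate between the control and each of the $w$ qubits. Its exposure is $\pi\kappa\delta/g^2+\pi\gamma[(m-w/2)^2+m]/\delta$. In our use all bit strings are equally likely, so the square bracket averages to $3w/4$. With $\delta=g\sqrt{3w\gamma/4\kappa}$ we get
\begin{equation}
L_0^{\rm par}=\pi\sqrt{3w/C}\times\Pr(\text{control in }\ket1).\label{par}
\end{equation}

The second kind is a reflection pulse. It acts on a register of $M$ qubits with a single excitation, and we write $\ket{1_y}$ for the state in which only qubit $y$ is in $\ket1$. Given a real unit vector $\ket\phi=\sum_y\phi_y\ket{1_y}$, we detune all register qubits by $\delta$, set $\Delta=0$ and $g_y=G|\phi_y|$, and drive qubit $y$ with $\pm\Omega$ according to the sign of $\phi_y$. Here $G=g/\max_y|\phi_y|$, and all other qubits are decoupled. A state orthogonal to $\ket\phi$ never reaches the cavity, so $H_e=\delta$. It acquires the phase $-1$, with exposure $\pi\gamma/\delta$. For $\ket\phi$ itself, $H_e=\left(\begin{smallmatrix}\delta&G\\G&0\end{smallmatrix}\right)$ and $H_e^{-1}\ket e=\ket c/G$. It acquires no phase, and its exposure is $\pi\kappa\delta/G^2$. Up to a global sign the pulse therefore applies $1-2\ket\phi\bra\phi$.

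We now combine the two. Take $M=2^k$, label the register qubits by $k$-bit strings, and define the orthonormal states
\[
\ket{W_x}=2^{-k/2}\sum_y(-1)^{x\cdot y}\ket{1_y}.
\]
Let a block of $k$ other qubits be in the state $\ket x$, and let $Q(x)$ be the sum modulo 2 of $x_ix_j$ over the links to be made in the block. We carry out three steps,
\begin{equation}
\ket x\ket{W_0}\to\ket x\ket{W_x}\to(-1)^{Q(x)}\ket x\ket{W_x}\to(-1)^{Q(x)}\ket x\ket{W_0}.
\label{steps}
\end{equation}
In the first and third steps, each register qubit $y$ in turn controls a parity pulse on the block qubits $i$ with $y_i=1$. There are many such pulses, but each control is in $\ket1$ with probability only $2^{-k}$. Since $w$ has mean $k/2$, Eq.~(\ref{par}) bounds the exposure of each of these steps by $\pi\sqrt{3k/2C}$. The second step reflects about every $\ket{W_z}$ with $Q(z)=1$, using $G=g\sqrt M$. A given $x$ matches at most one of these pulses. The exposure is thus at most $M\pi\gamma/\delta+\pi\kappa\delta/Mg^2$, which equals $2\pi/\sqrt C$ for $\delta=Mg\sqrt{\gamma/\kappa}$. All links of the block are made with total exposure at most $\pi(\sqrt{6k}+2)/\sqrt C$, and the register is ready for reuse.

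To avoid auxiliary qubits, we borrow the last $2^k$ qubits of the chain as the register, with $k\ge2$ and $N\ge2^k+k$. The other qubits start in $\ket+$. The register starts in $\ket{1_0}$, and one reflection about $\ket\phi\propto\ket{1_0}-\ket{W_0}$ takes it to $\ket{W_0}$. This costs at most $\pi/\sqrt C$ for $\delta=g\sqrt{\gamma/\kappa}$. We make the links outside the register $k-1$ at a time, in at most $N/(k-1)$ blocks. We then undo the first reflection, rotate the register qubits to $\ket+$, and make the remaining $2^k$ links by parity pulses with $w=1$. In the limit of weak pulses, Eq.~(\ref{exposure}) gives
\begin{equation}
1-PF\le\frac{\pi}{\sqrt C}\left[\frac{(\sqrt{6k}+2)N}{k-1}+\sqrt3\,2^{k-1}+2\right]
=\big[\sqrt6\,\pi+o(1)\big]\frac{N}{\sqrt{C\log_2N}},
\label{cluster}
\end{equation}
where the last form is for $k=\lfloor\log_2(N/\log_2N)\rfloor$. Any $\lfloor k/2\rfloor$ links fit into one block, so the same scaling holds for cluster states on every lattice of bounded degree.

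The weak-pulse limit requires only polynomial time. There are $O(N^2)$ pulses, and all norms $\|H_e^{\pm1}\|$ are polynomial in $N$. For pulses of fixed shape and height $\Omega_0$, the duration is $O(\Omega_0^{-2})$, the adiabatic error is $O(\Omega_0^3)$ \cite{JRS}, and the phase error from the fourth-order energy is $O(\Omega_0^2)$, all with polynomial prefactors. The accumulated state error is therefore $O(\Omega_0^2)$. Since at most $2N$ excitations are ever present, this error changes $\sqrt{L_0}$ by a relative amount $O(\Omega_0)$. An inverse polynomial $\Omega_0$ thus gives any inverse polynomial accuracy.

To see how much further the loss could be lowered, we follow the growth of entanglement in an arbitrary scheme, with any number of auxiliary qubits. The difficulty is that $N$ qubits can exchange a photon with the cavity at the enhanced rate $g\sqrt N$. We remove this enhancement by dividing the cavity as well as the qubits. Assign qubit $j$ to a side $A$ or $B$ according to a sign $s_j=+1$ or $-1$. Add a fictitious mode $d$ in vacuum, $\Psi=\psi\otimes\ket0_d$, and give the modes $a_{A,B}=(a\pm d)/\sqrt2$ to the two sides. In
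\[
H'=H+\sum_js_jg_j(d^\dagger\sigma_j+d\sigma_j^\dagger)+(\Delta-i\kappa/2)d^\dagger d,
\]
each qubit couples only to the mode of its own side. So $H'$, and likewise $\Gamma'=\Gamma+\kappa d^\dagger d$, is a sum of terms acting on one side only. Because $d\Psi=0$,
\[
\dot\Psi=-iH'\Psi+i\,d^\dagger\sum_js_jg_j\sigma_j\Psi .
\]

Write the Schmidt decomposition as $\Psi=\sum_i\Psi_i$, with $\Psi_i=\sqrt{p_i}\,\ket i_A\ket i_B$ and $p_1\ge p_2\ge\cdots$. Let $\Pi_i^{A}$ and $\Pi_i^B$ project on the Schmidt vectors, so that $\Psi_i=\Pi^A_i\Psi=\Pi^B_i\Psi$. From $a_A\Psi=a_B\Psi=a\Psi/\sqrt2$ we obtain $d\Psi_i=\frac12(\Pi_i^B-\Pi_i^A)a\Psi$. Define
\[
\xi_0=\sqrt\kappa\,a\Psi,\qquad \xi_j=-i\sqrt\gamma\,(g_j/g)\sigma_j\Psi\quad(j\ge1),\qquad\text{so that}\quad\sum_{j\ge0}\int\|\xi_j\|^2dt\le L .
\]
First-order perturbation theory gives $\dot p_i=2\re\langle\Psi_i|\dot\Psi\rangle$ for almost all $t$, with a suitable basis in degenerate subspaces. One-sided operators do not connect different $\Psi_i$, and therefore
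\begin{equation}
\dot p_i=\sqrt C\,\re\Big\langle(\Pi_i^A-\Pi_i^B)\xi_0\Big|\sum_{j\ge1}s_j\xi_j\Big\rangle-\bra{\Psi_i}\Gamma'\ket{\Psi_i}.
\label{rate}
\end{equation}
The emission amplitudes $\xi_j$ now carry signs that we are free to randomize. All moments of the photon number stay finite, so the $p_i$ decrease faster than any power of $i$ and the sums below converge.

For the cluster state we take independent, unbiased signs and consider the weighted entropy $\mathcal S=\sum_iK_ip_i$, where $K_i=-\ln(p_i/\|\Psi\|^2)\ge0$. Then $\dot{\mathcal S}=\sum_iK_i\dot p_i$, and the last term of Eq.~(\ref{rate}) can only lower $\mathcal S$. Put $n=\|a\Psi\|^2$ and
\[
q_{il}=\|\Pi^A_i\Pi^B_la\Psi\|^2=2p_l|\bra ia_A\ket l|^2=2p_i|\bra la_B\ket i|^2 .
\]
These weights vanish unless $p_ip_l>0$, and they sum to $n$. Moreover $\sum q_{il}\,p_i/p_l\le2\|a_A^\dagger\Psi\|^2\le n+2$, and the same holds for $p_l/p_i$ by use of $a_B$. Hence $\sum q_{il}\cosh(K_i-K_l)\le n+2$. The function $\arcosh^2$ is concave, being the inverse of the convex increasing function $\cosh\sqrt z$. Jensen's inequality then yields
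\[
\Big\|\sum_iK_i(\Pi^A_i-\Pi^B_i)a\Psi\Big\|^2=\sum_{il}q_{il}(K_i-K_l)^2\le n\arcosh^2(1+2/n)\equiv\varphi(n).
\]
Averaging over the signs gives $\E\|\sum s_j\xi_j\|^2=\sum_{j\ge1}\|\xi_j\|^2$, so $\E\dot{\mathcal S}\le[C\kappa\varphi(n)\sum_{j\ge1}\|\xi_j\|^2]^{1/2}$. The function $\varphi$ is concave and increasing, and $\kappa\int n\,dt\le L$. Integration with the Cauchy--Schwarz and Jensen inequalities gives $\E\mathcal S(T)\le\sqrt C\,L\arcosh(1+2\kappa T/L)$.

It remains to bound $\mathcal S(T)$ from below. Across a cut, the cluster state has $2^r$ equal Schmidt weights, where $r$ is the binary rank of the matrix of cut links \cite{HEB}. For a chain, $r$ is the number of links selected by scanning from the left and taking each cut link whose predecessor was not taken. The links are cut independently with probability $1/2$. Link $i$ is thus taken with probability $\mu_i=(1-\mu_{i-1})/2$, where $\mu_0=0$, and summing gives $\E r\ge(N-1)/3$. The entropy $\mathcal S(T)/P$ equals the relative entropy between the normalized final state and the mixture of its Schmidt terms. The projector on the cluster state has probability $F$ in the former, and at most $2^{-r}$ in the latter, which is separable. Monotonicity of the relative entropy gives $\mathcal S(T)/P\ge(Fr-1)\ln2$. Every scheme for the linear cluster state therefore obeys
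\begin{equation}
\sqrt C\,(1-P)\,\arcosh\Big(1+\frac{2\kappa T}{1-P}\Big)\ \ge\ P\Big[\frac{F(N-1)}3-1\Big]\ln2 .
\label{clusterbound}
\end{equation}
Suppose $P,F\ge1/2$, and note that $\kappa\sqrt C=g\sqrt{\kappa/\gamma}$ and $\arcosh(1+z)\le\sqrt{2z}$. If $gT=O(N)$, Eq.~(\ref{clusterbound}) forces a loss of at least order $N/\sqrt C$. A superlinear duration is thus necessary for the gain in Eq.~(\ref{cluster}). If $gT$ is any polynomial in $N$, the loss is at least of order $N/(\sqrt C\log N)$.

We next consider $W$ states, for which the answer is much sharper. Let $\nu=N/(N-1)$, and let $R_N(C)$ be the positive root of
\begin{equation}
R(R+\nu)=\nu C .\label{R}
\end{equation}
We couple all $N$ qubits resonantly with $g_j=g$. Qubit 1 starts in $\ket1$ and is driven by $\Omega_1(t)$. The others start in $\ket0$ and share a drive $\Omega(t)$. The state is
$b_1\ket{1_1}-ie_1\ket{2_1}-c\ket{1}_c+ie\ket{2_s}+b\ket{1_s}$,
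where $\ket1_c$ has the excitation in the cavity and $s$ denotes the symmetric combination of qubits $2,\dots,N$. With $G=g\sqrt{N-1}$, Eq.~(\ref{H}) becomes exactly
\begin{gather*}
\dot b_1=-\Omega_1e_1,\qquad \dot e_1=\Omega_1b_1-gc-\tfrac\gamma2e_1,\qquad \dot c=ge_1-Ge-\tfrac\kappa2c,\\
\dot e=Gc-\Omega b-\tfrac\gamma2e,\qquad \dot b=\Omega e .
\end{gather*}
We prescribe the amplitudes and solve for the drives, as is done in photon shaping \cite{VLK}. For $-\infty<t<\infty$ and a constant $0<\eta<4C(N-1)$, take
\begin{gather*}
c=c_0\sech(t/\tau),\qquad e=\frac{\eta\kappa c}{2G},\qquad e_1=\frac{(1+\eta)\kappa c+2\dot c}{2g},\\
b^2=\int_{-\infty}^t(2Gce-\gamma e^2)dt'-e^2,\qquad
b_1^2=1-\int_{-\infty}^t(2gce_1+\gamma e_1^2)dt'-e_1^2 .
\end{gather*}
The equations for $\dot e_1$ and $\dot e$ define $\Omega_1$ and $\Omega$, and the other three then hold, provided $b,b_1>0$. Both $b^2(\infty)$ and $1-P$ are proportional to $c_0^2$, so we can fix $c_0$ by $\nu b^2(\infty)=P$. This leaves $b_1^2(\infty)=P/N$, and the final state is the $W$ state with $F=1$. Positivity holds for large $\tau$. For $b$ it follows from $c^2\le(2/\tau)\int_{-\infty}^tc^2dt'$. For $b_1$ it follows because $b_1^2+e_1^2$ decreases to $P/N$ while $e_1^2=O(1/\tau)$. Cutting the pulses off at finite times causes only exponentially small errors.

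Using $\int\dot c^2dt=\int c^2dt/3\tau^2$, we find
\begin{equation}
\frac{P}{1-P}=\nu\,\frac{4C\eta-\eta^2/(N-1)}{4C+(1+\eta)^2+\eta^2/(N-1)+4/(3\kappa^2\tau^2)} .
\label{odds}
\end{equation}
Let $\tau\to\infty$ and call the fraction $\rho$. At its maximum the resulting quadratic equation for $\eta$ has a double root. This gives $\rho(1+\rho)=4(N-1)C^2/(1+4NC)$, at $\eta=(N-1)(2C-\rho)/(1+N\rho)$. The scheme therefore attains
\begin{equation}
F=1,\qquad\frac{P}{1-P}\to R_N(C'),\qquad C'=\frac{4NC^2}{1+4NC}>C-\frac1{4N}.
\label{Wach}
\end{equation}
For $C\gg1$ this means $1-P\simeq\sqrt{(1-1/N)/C}$.

To show that essentially nothing better is possible, we return to Eq.~(\ref{rate}) for an arbitrary scheme with even $N$. We divide the target qubits $j\le N$ into two equal halves uniformly at random, and give any auxiliary qubits $j>N$ independent unbiased signs. We follow $f=\|\Psi\|^2-p_1$. Put $\bar\Pi^{A,B}=1-\Pi_1^{A,B}$ and
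\begin{gather*}
u=\Pi_1^A\bar\Pi^B\xi_0,\qquad v=\bar\Pi^A\Pi_1^B\xi_0,\qquad Y=\|v\pm u\|\le\|\xi_0\|,\\
S=\sum_{j=1}^N\xi_j,\qquad D=\sum_{j=1}^Ns_j\xi_j,\qquad D'=\sum_{j>N}s_j\xi_j .
\end{gather*}
Equation (\ref{rate}) gives $\dot f=\sqrt C\re\langle v-u|D+D'\rangle-\Lambda$, where $\Lambda$ is the expectation of $\Gamma'$ in $\Psi-\Psi_1=\bar\Pi^A\Psi=\bar\Pi^B\Psi$. Each decay operator commutes with the projector of the opposite side, so
\[
\Lambda\ge\tfrac12\|\bar\Pi^B\xi_0\|^2+\tfrac12\|\bar\Pi^A\xi_0\|^2+\sum_{j\in A}\|\bar\Pi^B\xi_j\|^2+\sum_{j\in B}\|\bar\Pi^A\xi_j\|^2 ,
\]
where we keep only the $N/2$ target qubits in each sum. The first two terms add up to at least $Y^2/2$. For any real $\theta$, expanding $\|\bar\Pi^B\xi_j+\theta u\|^2\ge0$ gives $\|\bar\Pi^B\xi_j\|^2\ge-2\theta\re\langle u|\xi_j\rangle-\theta^2\|u\|^2$. The same holds with $\bar\Pi^A$ and $v$. The $\xi_j$ of the two halves sum to $(S\pm D)/2$, and we obtain
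\begin{equation}
2\dot f\le2\re\langle v-u|Z\rangle+2\theta\re\langle v+u|S\rangle-(1-N\theta^2)Y^2,\qquad Z=(\sqrt C-\theta)D+\sqrt C D'.
\label{fdot}
\end{equation}

Choose $R=R_N(C)$ and $\theta=\sqrt C(\nu-1)/(R+\nu)$. By Eq.~(\ref{R}) and $N(\nu-1)=\nu$,
\[
\beta\equiv\nu(\sqrt C-\theta)^2=\frac{R(1+R)^2}{R+\nu},\qquad N\theta^2=\frac{R(\nu-1)}{R+\nu},\qquad \beta+N\theta^2(1+R)=R(1+R).
\]
The first term in Eq.~(\ref{fdot}) is at most $\beta Y^2/R+R\|Z\|^2/\beta$, and the second is at most $N\theta^2Y^2/R+R\|S\|^2/N$. Hence
\[
2\dot f\le R\,\big(Y^2+\|Z\|^2/\beta+\|S\|^2/N\big).
\]
Distinct target qubits have $\E s_js_l=-1/(N-1)$, so
\[
\E\|Z\|^2=\beta\Big(\sum_{j=1}^N\|\xi_j\|^2-\frac{\|S\|^2}N\Big)+C\sum_{j>N}\|\xi_j\|^2 .
\]
The collective amplitude $S$ cancels. Also $\beta\ge C$ is equivalent to $R^2\ge\nu$, that is, to $C\ge1+\sqrt\nu$. Thus $2\E\dot f\le R\sum_{j\ge0}\|\xi_j\|^2$, for every $C$ if there are no auxiliary qubits, and for $C\ge5/2$ with any number of them. Since $f(0)=0$, we have $2\E f(T)\le R(1-P)$.

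Across each of these cuts the $W$ state has two Schmidt weights $1/2$. Any state $\ket W\otimes\ket\chi$ therefore makes an angle of at least $\pi/4$ with every product state of the two sides. The final state lies at the angle $\arccos\sqrt F$ from such a state. For $F\ge1/2$, the triangle inequality gives $p_1/P\le\frac12+\sqrt{F(1-F)}$. Every scheme thus obeys
\begin{equation}
\frac{P}{1-P}\Big[1-2\sqrt{F(1-F)}\Big]\le R_N(C).
\label{Wbound}
\end{equation}
Together with Eq.~(\ref{Wach}), this places the best value of $P/(1-P)$ at unit fidelity between $R_N(C')$ and $R_N(C)$. The case $N=2$ shows that the smallest loss for a Bell state is $1/\sqrt{2C}$ to leading order. For odd $N$ and $C\ge5/2$, we treat one target qubit as auxiliary. The smaller Schmidt weight of the $W$ state is then $1/2\nu$, so $P/(1-P)\le\nu R_{N-1}(C)$ at $F=1$. This matches Eq.~(\ref{Wach}) up to a factor $1+O(1/N)$.

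Some numbers indicate what is practical. For $N=4$ and $C=100$, Eqs.~(\ref{Wach}) and (\ref{Wbound}) confine the optimal $P$ to the interval from $0.91593$ to $0.91597$. For SQUIDs we take $g=1.8\times10^8\,{\rm s}^{-1}$ and $\kappa^{-1}=40\,\mu$s from Ref.~\cite{ZGF}, and assume $\gamma^{-1}=1\,\mu$s. Then $C\approx1.3\times10^6$, and the $W$ scheme has $1-P<9\times10^{-4}$ for every $N$. At $\tau=0.2\,\mu$s the finite-pulse term in Eq.~(\ref{odds}) adds less than one percent to this loss. The cluster scheme, in contrast, is a result about scaling. Its bound per link drops below the cost $\sqrt3\pi/2\sqrt C$ of our single-link pulse only for $k\ge14$, which requires more than $10^4$ qubits.

For comparison, we add spontaneous emission to the $W$ scheme of Ref.~\cite{ZGF}. Let $\lambda$ be its collective Raman coupling. During a time $\pi/\lambda$, the photon number is $\frac12\sin^2\lambda t$, and for large $N$ the excited population is $(\lambda^2/2g^2)\cos^4(\lambda t/2)$. The leading-order loss is $\pi\kappa/4\lambda+3\pi\gamma\lambda/16g^2\ge1.36/\sqrt C$. Our constant is 1, and Eq.~(\ref{Wbound}) excludes any smaller one. The scheme of Ref.~\cite{Sriv}, with the constant 5.73, has the advantage of using only global drives.

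Several ingredients have precedents. The parity pulse resembles the weakly driven auxiliary atom of Ref.~\cite{Borr}, and the reflection pulse is a Householder operation as in Ref.~\cite{IKV}. The first step of Eq.~(\ref{steps}) is the Bernstein--Vazirani query \cite{BV}. Spreading one excitation over $2^k$ modes reduces transmission loss in time-bin protocols \cite{ZSB,Propp}, and rarely active controls are the basis of the bucket-brigade memory \cite{GLM}. Our bounds use the rates of change of Schmidt weights \cite{Dur}, and the splitting of a mode with vacuum \cite{ACR}. To our knowledge, neither the sublinear loss in a single cavity nor the bounds (\ref{clusterbound}) and (\ref{Wbound}) have been obtained before.

Our treatment has limits. The bounds concern the evolution without jumps. They do not restrict the fidelity of schemes that make use of emitted photons, such as dissipative preparation, which reaches errors of order $1/C$ \cite{KRS}. We have assumed that couplings can be switched off completely and that the levels $\ket0$ and $\ket1$ do not decohere, which matters most for the slow cluster scheme. We have not closed the factor $\sqrt{\log N}$ between Eqs.~(\ref{cluster}) and (\ref{clusterbound}).

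To summarize, a cooperativity of order $N^2/\log N$ suffices to prepare an $N$-qubit cluster state in polynomial time with fixed $F$ and $P$. Link-by-link schemes need order $N^2$, and every polynomial-time scheme needs at least order $N^2/\log^2N$. For $W$ states with even $N$, the smallest loss at unit fidelity is $\sqrt{(1-1/N)/C}$ to leading order, with or without auxiliary qubits, and two shaped pulses attain it.

\begin{thebibliography}{99}
\bibitem{SM} A. S. S\o rensen and K. M\o lmer, Phys. Rev. Lett. \textbf{91}, 097905 (2003).
\bibitem{BR} H. J. Briegel and R. Raussendorf, Phys. Rev. Lett. \textbf{86}, 910 (2001).
\bibitem{DVC} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A \textbf{62}, 062314 (2000).
\bibitem{ZGF} X. L. Zhang, K. L. Gao, and M. Feng, arXiv:quant-ph/0608111.
\bibitem{Dong} P. Dong, Z.-Y. Xue, M. Yang, and Z.-L. Cao, arXiv:quant-ph/0511138.
\bibitem{Jandura} S. Jandura, V. Srivastava, L. Pecorari, G. K. Brennen, and G. Pupillo, arXiv:2303.13127.
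\bibitem{Nagib} O. Nagib, M. Saffman, and K. M\o lmer, arXiv:2501.18881.
\bibitem{Sriv} V. Srivastava, S. Jandura, G. K. Brennen, and G. Pupillo, arXiv:2502.14781.
\bibitem{GI} H. Goto and K. Ichimura, Phys. Rev. A \textbf{77}, 013816 (2008).
\bibitem{Goto} H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, Phys. Rev. A \textbf{99}, 053843 (2019).
\bibitem{JRS} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. \textbf{48}, 102111 (2007).
\bibitem{HEB} M. Hein, J. Eisert, and H. J. Briegel, Phys. Rev. A \textbf{69}, 062311 (2004).
\bibitem{VLK} G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. \textbf{12}, 063024 (2010).
\bibitem{Borr} J. Borregaard, P. K\'om\'ar, E. M. Kessler, A. S. S\o rensen, and M. D. Lukin, Phys. Rev. Lett. \textbf{114}, 110502 (2015).
\bibitem{IKV} P. A. Ivanov, E. S. Kyoseva, and N. V. Vitanov, Phys. Rev. A \textbf{74}, 022323 (2006).
\bibitem{BV} E. Bernstein and U. Vazirani, SIAM J. Comput. \textbf{26}, 1411 (1997).
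\bibitem{ZSB} Y. Zheng, H. Sharma, and J. Borregaard, PRX Quantum \textbf{3}, 040319 (2022).
\bibitem{Propp} T. B. Propp, B. Tissot, A. S. S\o rensen, and S. D. C. Wehner, arXiv:2604.03495.
\bibitem{GLM} V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. Lett. \textbf{100}, 160501 (2008).
\bibitem{Dur} W. D\"ur, G. Vidal, J. I. Cirac, N. Linden, and S. Popescu, Phys. Rev. Lett. \textbf{87}, 137901 (2001).
\bibitem{ACR} J. K. Asb\'oth, J. Calsamiglia, and H. Ritsch, Phys. Rev. Lett. \textbf{94}, 173602 (2005).
\bibitem{KRS} M. J. Kastoryano, F. Reiter, and A. S. S\o rensen, Phys. Rev. Lett. \textbf{106}, 090502 (2011).
\end{thebibliography}
\end{document}
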